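# Spectral duality for two superalgebras: the Gaudin, XXX and XXZ models of $\mathfrak{gl}_{m|n}$ and $\mathfrak{gl}_{k|l}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Mukhin proved that the Gaudin models of $\mathfrak{gl}_{m|n}$ and $\mathfrak{gl}_k$ are dual. They expected the duality to extend to the pair $(\mathfrak{gl}_{m|n},\mathfrak{gl}_{k|l})$, to Yangians, and to the quantum setting. We prove all three extensions for arbitrary $m,n,k,l$. Each is an explicit identity between the generating series of the higher Hamiltonians, and each follows from one factorization formula for a supertrace.

## 1. Introduction

### Known results

*Rational Gaudin models.* The $(\mathfrak{gl}_m,\mathfrak{gl}_k)$ duality of Bethe algebras is due to Mukhin, Tarasov and Varchenko [MTV]. Vicedo and Young [VY] allowed irregular singularities, and Tarasov and Uvarov [TU] treated fermions. Huang and Mukhin [HM, Theorem 5.2] proved the $(\mathfrak{gl}_{m|n},\mathfrak{gl}_k)$ duality. The strongest result I know is that of Cheong and Lam [CL1, CL2], which allows irregular singularities and more general Fock spaces. In all these works one of the two algebras is purely even.

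*XXX chain and trigonometric Gaudin model.* Feigin, Rybnikov and Uvarov [FRU] proved this duality for $(\mathfrak{gl}_m,\mathfrak{gl}_k)$ in 2026. They state that they expect a generalization to superalgebras.

*XXZ chains.* For even algebras this is the rank–size duality of Bazhanov and Sergeev [BS]; see also [S1, MBS, MMRZZ]. Sergeev [S2] constructed the super version of the underlying three-dimensional model.

### New results

For all $m,n,k,l$ and all parity sequences we prove:

1. the duality of the $\mathfrak{gl}_{m|n}$ and $\mathfrak{gl}_{k|l}$ Gaudin models, with irregular singularities on both sides, together with a Capelli identity (Theorem 1);
2. the duality of the $\mathfrak{gl}_{m|n}$ XXX chain and the $\mathfrak{gl}_{k|l}$ trigonometric Gaudin model (Theorem 2);
3. the duality of the $\mathfrak{gl}_{m|n}$ and $\mathfrak{gl}_{k|l}$ XXZ chains, as an identity of quantum Berezinians (Theorem 3).

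The theorem of Huang and Mukhin is the case of Theorem 1 with $l=0$ and diagonal parameter matrices. To my knowledge, Theorem 2 and the identity in Theorem 3 are new even when only one algebra is super.

### Credit for methods

Computing the determinant of one block Manin matrix in two ways is the method of [VY, HM]. Expressing a Berezinian by supertraces comes from [MR]; for $q$-super Manin matrices see [JLZ]. In the even case, the matrix $\mathcal T$ of Section 5 and its reduction appear in [KN], and a version of Lemma 6 appears in [C]. The $2\times2$ oscillator matrices of Section 6 are those of [BS, S2], up to normalization. We prove the versions that we need.

## 2. Statements

Let $I$ be an ordered set with $m$ even and $n$ odd elements. Let $J$ be an ordered set with $k$ even and $l$ odd elements. We use $i,j\in I$ and $a,b,c\in J$, and Greek letters for either kind of index. Write $\bar\alpha\in\{0,1\}$ for the parity and $s_\alpha=(-1)^{\bar\alpha}$. Brackets are supercommutators.

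In every matrix, the $(\alpha,\beta)$ entry has parity $\bar\alpha+\bar\beta$. In particular, numerical matrices preserve parity. Matrices are multiplied by the ordinary rule. As in [HM],
$$\operatorname{Ber}N=d_1^{s_1}d_2^{s_2}\cdots,$$
where the $d_\alpha$ are the principal quasi-minors, that is, the successive pivots of Gaussian elimination.

Let $\mathcal D$ be the Weyl superalgebra with generators $x_{ia},\partial_{ia}$ of parity $\bar i+\bar a$, where $[\partial_{ia},x_{jb}]=\delta_{ij}\delta_{ab}$. It acts on the Fock space $\mathcal F=\mathbb C[x_{ia}]$. Define matrices $X,Y,X',Y'$ by
$$X_{ia}=s_ix_{ia},\qquad Y_{ai}=\partial_{ia},\qquad X'_{ai}=s_a(-1)^{\bar i\bar a}x_{ia},\qquad Y'_{ia}=(-1)^{\bar i\bar a}\partial_{ia}.$$

### 2.1. Gaudin models

Let $\Lambda$ and $Z$ be numerical $I\times I$ and $J\times J$ matrices, not necessarily diagonalizable. Put
$$\mathcal L=\partial_w-\Lambda-X(w-Z)^{-1}Y,\qquad \mathcal L'=\partial_w-Z^t-X'(w-\Lambda^t)^{-1}Y'.$$
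The matrix $\mathcal L$ is the Gaudin matrix, with twist $\Lambda$, of the representation $s_ie_{ij}t^r\mapsto(XZ^rY)_{ij}$ of $\mathfrak{gl}_{m|n}[t]$. Likewise $\mathcal L'$ is a Gaudin matrix of $\mathfrak{gl}_{k|l}[t]$. Jordan blocks produce irregular singularities. The Bethe algebras are generated by the coefficients of $\operatorname{Ber}\mathcal L$ and $\operatorname{Ber}\mathcal L'$, expanded in $w^{-1}$ and $\partial_w^{-1}$.

**Theorem 1.** *Define $b_{rs},b'_{rs}\in\mathcal D$ by*
$$\operatorname{Ber}(w-Z)\operatorname{Ber}\mathcal L=\sum b_{rs}w^r\partial_w^s,\qquad \operatorname{Ber}(w-\Lambda)\operatorname{Ber}\mathcal L'=\sum b'_{rs}w^r\partial_w^s .$$
*Then $b_{rs}=b'_{sr}$, and the two Bethe algebras coincide in $\mathcal D$. Moreover,*
$$\sum b_{rs}z^r\lambda^s=\ :\!\operatorname{Ber}\begin{pmatrix}\lambda-\Lambda&X\\Y&z-Z\end{pmatrix}\!:\ .\tag{1}$$

The colons mean that the Berezinian is computed with supercommuting symbols $x_{ia},\partial_{ia}$, expanded in $z^{-1},\lambda^{-1}$, and written with every $x$ to the left of every $\partial$. Since the theorem holds in $\mathcal D$, it holds in every $\mathcal D$-module, including the Fock spaces of [CL1, CL2].

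### 2.2. The XXX chain and the trigonometric Gaudin model

As in [FRU], the trigonometric Gaudin model is obtained from the rational one by placing a Verma module at an extra marked point $0$. We use coinvariants in place of singular vectors, so that no genericity is needed. We also let $\mathfrak{gl}_{k|l}$ act on the oscillators contragrediently, by $s_ae_{ab}t^r\mapsto-(Y\Lambda^rX)_{ab}$.

Let $\Lambda$ be invertible. Put $\mathcal U=U(\mathfrak{gl}_{k|l})\otimes\mathcal D$ and $E_{ab}=s_ae_{ab}$. The Gaudin matrix is
$$\mathcal G=\partial_w-\frac Ew+Y(w-\Lambda)^{-1}X,$$
which we regard as a matrix over $\mathcal U((w))((\partial_w^{-1}))$. The diagonal action of $\mathfrak{gl}_{k|l}$ is given by $\widehat E=E-YX$. Let $\mathcal U^{\rm inv}$ be the supercentralizer of the entries of $\widehat E$.

For $\mu\in\mathbb C^J$ put
$$\mathcal I_\mu=\sum_{b<c}\widehat E_{bc}\,\mathcal U+\sum_{b\ge c}\mathcal U\,(E_{bc}-\delta_{bc}\mu_c).$$
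The quotient of $\mathcal U$ by the second sum is $\mathcal M_\mu\otimes\mathcal D$, where $\mathcal M_\mu$ is a Verma module with generator $1_\mu$. By the PBW theorem, this quotient is freely generated by $1_\mu\otimes\mathcal D$ under the diagonal action of the subalgebra spanned by the $e_{bc}$ with $b<c$. Hence $\mathcal U=\mathcal D\oplus\mathcal I_\mu$.

The projection $p_\mu:\mathcal U\to\mathcal D$ is right $\mathcal D$-linear. Since $\mathcal U^{\rm inv}\mathcal I_\mu\subset\mathcal I_\mu$, it is multiplicative on $\mathcal U^{\rm inv}$. It describes the action of $\mathcal U^{\rm inv}$ on the coinvariants of $\mathcal M_\mu\otimes\mathcal F$. The *trigonometric Gaudin algebra* is generated by the coefficients of $p_\mu(\operatorname{Ber}\mathcal G)$.

On the XXX side, put $z_a=\mu_a+\sum_{b<a}s_b$ and
$$\mathbf T(\theta)=\overrightarrow{\prod_{a\in J}}\left(\delta_{ij}+\frac{s_ix_{ia}\partial_{ja}}{\theta-z_a}\right)_{i,j\in I}.$$
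This is the monodromy matrix of a tensor product of evaluation modules of the Yangian of $\mathfrak{gl}_{m|n}$. The *XXX Bethe algebra* with twist $\Lambda^{-1}$ is generated by the coefficients of $\operatorname{Ber}(1-\Lambda^{-1}\mathbf T(\theta)e^{-\partial_\theta})$; see [MR]. We realize $\theta=w\partial_w$ and $e^{-\partial_\theta}=w$, which is consistent because $w\theta=(\theta-1)w$.

**Theorem 2.** *The coefficients of $\operatorname{Ber}\mathcal G$ lie in $\mathcal U^{\rm inv}$. For every $\mu$,*
$$w^{k-l}\operatorname{Ber}(1-\Lambda^{-1}w)\;p_\mu(\operatorname{Ber}\mathcal G)=\prod_{a\in J}(\theta-z_a+\bar a)^{s_a}\;\operatorname{Ber}\bigl(1-\Lambda^{-1}\mathbf T(\theta)w\bigr).\tag{2}$$
*In particular, the trigonometric Gaudin algebra and the XXX Bethe algebra coincide in $\mathcal D$.*

### 2.3. XXZ chains

Let $q\in\mathbb C^\times$ and $\kappa=q-q^{-1}$. Given an index set with an order $\prec$, let $W$ have basis $\psi_\alpha$ of parity $\bar\alpha+1$. Put $\sigma_{\alpha\beta}=(-1)^{(\bar\alpha+1)(\bar\beta+1)}$. The *$q$-exterior algebra* $\Omega_\prec$ is generated by $W$, with relations
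$$\psi_\alpha\psi_\beta=q\,\sigma_{\alpha\beta}\psi_\beta\psi_\alpha\quad(\alpha\prec\beta),\qquad \psi_\alpha^2=0\quad(\psi_\alpha\text{ odd}).$$
Ordered monomials form a basis.

Call a matrix $N$ over a superalgebra $\mathcal A$ *$q$-Manin* if
$$\psi_\beta\mapsto(\psi N)_\beta=\sum_\alpha\psi_\alpha N_{\alpha\beta}$$
extends to a homomorphism $\Gamma_N:\Omega_\prec\to\Omega_\prec\otimes\mathcal A$. For $q=1$ this says that the elements $(\psi N)_\beta$ supercommute, which is the Manin condition of [MR, HM]. When the series converges formally, set
$$\operatorname{Ber}_q(1-N)=\sum_f(-1)^{\bar f}\langle f\,|\,\Gamma_N(f)\rangle.\tag{3}$$
Here $f$ runs over the monomial basis, and $\langle f|\cdot\rangle\in\mathcal A$ denotes the coefficient of $f$.

Define $R=R_\prec$ on $W\otimes W$ by
$$R(\psi_\alpha\otimes\psi_\beta)=\begin{cases}\sigma_{\alpha\beta}\,\psi_\beta\otimes\psi_\alpha+\kappa\,\psi_\alpha\otimes\psi_\beta,&\alpha\prec\beta,\\ \sigma_{\alpha\beta}\,\psi_\beta\otimes\psi_\alpha,&\alpha\succ\beta,\\ \sigma_{\alpha\alpha}q^{\sigma_{\alpha\alpha}}\,\psi_\alpha\otimes\psi_\alpha,&\alpha=\beta.\end{cases}$$
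Then $R-R^{-1}=\kappa$, and $R(y,t)=tR-yR^{-1}$ is the Perk–Schultz $R$-matrix in braid form. An XXZ monodromy matrix is a solution of
$$R(y,t)\,T_1(y)T_2(t)=T_1(t)T_2(y)\,R(y,t).\tag{4}$$
Matrices act here as right $\mathcal A$-linear maps. Thus $M_1N_2$ sends $\psi_\alpha\otimes\psi_\beta$ to $(\psi M)_\alpha\otimes(\psi N)_\beta$, with coefficients moved to the right by the sign rule.

Let $u,v$ be even variables that commute with everything else and satisfy
$$vu=q^2uv.$$
For $N=T(u)v$, the coefficient of $v^r$ in (3) is the supertrace of $T_1(u)T_2(q^2u)\cdots T_r(q^{2r-2}u)$ on the $r$-th $q$-exterior power. These are the usual fused transfer matrices, and their coefficients generate the *XXZ Bethe algebra*.

We now define two chains on $\mathcal F$. Put
$$q_\alpha=q^{s_\alpha},\qquad \nu_{ia}=x_{ia}\partial_{ia},\qquad \nu_i=\sum_a\nu_{ia},\qquad \nu_a=\sum_i\nu_{ia},\qquad x^*_{ia}=\partial_{ia}\frac{q_i^{2\nu_{ia}}-1}{q_i\,\nu_{ia}},$$
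where $x^*_{ia}$ is zero on $\ker\nu_{ia}$. Define an $I\times I$ matrix $L^a(u)$ and a $J\times J$ matrix $L^i(v)$ by
$$(1-uq_a^{\nu_a-1})L^a(u)_{ij}=\begin{cases}x_{ia}\,q_a^{\sum_{j<h<i}\nu_{ha}}\,x^*_{ja},&i>j,\\ q_i^{\nu_{ia}}-uq_a^{\nu_a-1}q_i^{-\nu_{ia}},&i=j,\\ u\,x_{ia}\,q_a^{\sum_{h\notin[i,j]}\nu_{ha}}\,x^*_{ja},&i<j,\end{cases}$$
$$(1-vq_i^{\nu_i+1})L^i(v)_{ab}=\begin{cases}x^*_{ia}\,q_i^{\sum_{a<c<b}\nu_{ic}}\,x_{ib},&a<b,\\ q_a^{\nu_{ia}}-vq_i^{\nu_i-1}q_a^{-\nu_{ia}},&a=b,\\ v\,x^*_{ia}\,q_i^{\sum_{c\notin[b,a]}\nu_{ic}}\,x_{ib},&a>b.\end{cases}$$
For fixed $\nu_a$, the matrix $L^a$ is a scalar multiple of an evaluation $L$-operator. It acts in a $q$-symmetric power of $\mathbb C^{m|n}$ if $\bar a=0$, and in a $q$-exterior power if $\bar a=1$. The $L^i$ are the contragredient analogues for $\mathfrak{gl}_{k|l}$.

For $\Lambda=\operatorname{diag}(\lambda_i)$ and $Z=\operatorname{diag}(z_a)$ put
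$$T(u)=\Bigl(\overrightarrow{\prod_{a}}L^a(z_au)\Bigr)\Lambda,\qquad T'(v)=\Bigl(\overleftarrow{\prod_{i}}L^i(\lambda_iv)\Bigr)Z.\tag{5}$$
The inhomogeneities of each chain are the twists of the other.

**Theorem 3.** *Suppose that $q$ is not a root of unity. Then $T(y)$ and $T'(y^{-1})$ satisfy (4), the matrices $T(qu)v$ and $T'(q^{-1}v)u$ are $q$-Manin, and*
$$\prod_{a\in J}(1-uz_aq_a^{\nu_a})^{s_a}\operatorname{Ber}_q\bigl(1-T(qu)v\bigr)=\prod_{i\in I}(1-v\lambda_iq_i^{\nu_i})^{s_i}\operatorname{Ber}_q\bigl(1-T'(q^{-1}v)u\bigr).\tag{6}$$
*The two XXZ Bethe algebras coincide on every joint eigenspace of the operators $\nu_i,\nu_a$.*

## 3. Factorization of a supertrace

In this section $q\in\mathbb C^\times$ is arbitrary. Extend the orders of $I$ and $J$ to $I\sqcup J$ in two ways: $\prec$ puts $I$ first, and $\prec'$ puts $J$ first. Write $\xi_i=\psi_i$ and $\eta_a=\psi_a$. Let $\Omega_I$ and $\Omega_J$ be the subalgebras that they generate.

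Let $M=\begin{pmatrix}A&B\\C&D\end{pmatrix}$ be a matrix over $\mathcal A$, where $A$ is the $I\times I$ block. Put
$$T_M(u)=A+uB(1-uD)^{-1}C,\qquad T'_M(v)=D+vC(1-vA)^{-1}B.$$
Call $M$ *admissible* if $\psi_\beta\mapsto\phi_\beta=(\psi M)_\beta$ defines a homomorphism $\Gamma:\Omega_{\prec'}\to\Omega_\prec\otimes\mathcal A$. For $q=1$, admissible means Manin. For admissible $M$ define
$$\mathcal Z_M=\sum_{g,f}(-1)^{\bar g+\bar f}\langle gf\,|\,\Gamma(gf)\rangle\,u^{\deg g}v^{\deg f},$$
where $g$ and $f$ run over the monomial bases of $\Omega_J$ and $\Omega_I$ respectively.

**Proposition 4.** *If $M$ is admissible, then $A$, $D$, $T_M(qu)v$ and $T'_M(q^{-1}v)u$ are $q$-Manin, and*
$$\operatorname{Ber}_q(1-uD)\operatorname{Ber}_q\bigl(1-T_M(qu)v\bigr)=\mathcal Z_M=\operatorname{Ber}_q(1-vA)\operatorname{Ber}_q\bigl(1-T'_M(q^{-1}v)u\bigr).$$

*Proof.* Setting $\eta=0$ or $\xi=0$ shows that $A$ and $D$ are $q$-Manin. In $\Omega_\prec\otimes\mathcal A$ we have
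$$\xi_i\eta_a=q\sigma_{ia}\eta_a\xi_i,\qquad \phi_a\phi_i=q\sigma_{ia}\phi_i\phi_a.\tag{7}$$

*A partial trace.* Every $F\in\Omega_\prec\otimes\mathcal A$ can be written uniquely as $\sum_g g\,[F]_g$ with $[F]_g\in\Omega_I\otimes\mathcal A$. Put
$$\operatorname{Tr}F=\sum_g(-1)^{\bar g}u^{\deg g}[\Gamma(g)F]_g.$$
This map is right linear over $\Omega_I\otimes\mathcal A$. The element $\Delta=\operatorname{Tr}1=\operatorname{Ber}_q(1-uD)$ is even and invertible.

*Cyclicity.* Let $F=\Gamma(f)$, where $f\in\Omega_I$ is a monomial of degree $r$. Fix $a$ and let $e$ be the parity of $\eta_a$. Write $g\eta_a=\sum_h\rho_{hg}h$ in the basis of $\Omega_J$.

If $\rho_{hg}\ne0$, then $[\Gamma(h)F]_g$ has degree $r+1$ in $\xi$ and parity $\bar F+e$. By (7), moving $\eta_a$ from the right of this element to its left gives the factor $(-1)^{e\bar F+e}q^{r+1}$. Therefore
$$\begin{aligned}\operatorname{Tr}(F\eta_a)&=\sum_{g,h}(-1)^{\bar h+e\bar F+e}\,u^{\deg h}q^{r+1}\rho_{hg}[\Gamma(h)F]_g\\&=(-1)^{e\bar F}uq^{r+1}\operatorname{Tr}(\phi_aF)\\&=uq^{2r+1}\operatorname{Tr}(F\phi_a).\end{aligned}$$
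The second equality uses $\sum_h\rho_{hg}\Gamma(h)=\Gamma(g)\phi_a$. The third uses (7).

*Elimination.* Put $u_r=q^{2r+1}u$, and let $\mathbf y$ be the row with entries $\operatorname{Tr}(F\eta_a)$. Since $\phi_a=(\xi B+\eta D)_a$, we have shown that
$$\mathbf y=u_r\bigl(\operatorname{Tr}(F)\,\xi B+\mathbf yD\bigr).$$
Solving for $\mathbf y$ and using $\phi_j=(\xi A+\eta C)_j$, we get
$$\operatorname{Tr}(F\phi_j)=\operatorname{Tr}(F)\,(\xi T_M(u_r))_j.$$
Put $N=T_M(qu)v$. Induction on $r$ gives
$$\operatorname{Tr}\bigl(\Gamma(\xi_{j_1}\cdots\xi_{j_r})\bigr)\,v^r=\Delta\,(\xi N)_{j_1}\cdots(\xi N)_{j_r}.$$
The left side respects the relations of $\Omega_I$, and $\Delta$ is invertible. Hence $N$ is $q$-Manin. Taking the supertrace over $\Omega_I$ gives the first equality of the proposition.

*The second equality.* Replacing $q$ by $q^{-1}$ and reversing all orders does not change the algebras $\Omega$, and it interchanges the roles of $I$ and $J$. So the argument above shows that $T'_M(q^{-1}v)u$ is $q$-Manin, and that the last expression in the proposition equals
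$$\sum_{f,g}(-1)^{\bar f+\bar g}\langle fg\,|\,\Gamma(fg)\rangle\,v^{\deg f}u^{\deg g}.$$
Let $r=\deg f$ and $s=\deg g$. We have $fg=\pm q^{-rs}gf$ in $\Omega_{\prec'}$ and $gf=\pm q^{-rs}fg$ in $\Omega_\prec$, with the same sign. Thus $\langle fg|\Gamma(fg)\rangle=q^{-2rs}\langle gf|\Gamma(gf)\rangle$. Since $v^ru^s=q^{2rs}u^sv^r$, the sum is $\mathcal Z_M$. ∎

**Corollary 5** (cf. [MR]). *Let $q=1$, and let $N$ be a Manin matrix with entries in the ideal $(u,v)\subset\mathcal A[[u,v]]$. Then $\operatorname{Ber}_1(1-N)=\operatorname{Ber}(1-N)$. In particular, this Berezinian does not depend on the order of the indices.*

*Proof.* For a single index $\alpha$, the series (3) is $(1-N)^{s_\alpha}$. In general, apply Proposition 4 to $N$ with two new variables, taking for $J$ the first index alone. Then set the new variables equal to $1$; all series converge $(u,v)$-adically. The first equality splits off $d_1^{s_1}$ and replaces $1-N$ by its Schur complement, which again satisfies the hypothesis. Conclude by induction. ∎

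## 4. Proof of Theorem 1

Take $q=1$. From $[Y_{aj},X_{ib}]=s_j\delta_{ij}\delta_{ab}$ we get
$$[(\eta Y)_j,(\xi X)_b]=(-1)^{(\bar b+\bar j)(\bar j+1)}s_j\,\eta_b\xi_j=-\xi_j\eta_b.\tag{8}$$
Consider
$$M=-\begin{pmatrix}\partial_w-\Lambda&X\\Y&w-Z\end{pmatrix}.$$
The entries in the $I$-columns supercommute with one another, and so do those in the $J$-columns. Also $[\phi_j,\phi_b]=\xi_j\eta_b-\xi_j\eta_b=0$ by (8). So $M$ is Manin.

The Berezinians in the theorem lie in the algebra of series $\sum_{r\le r_0,\,s\le s_0}c_{rs}w^r\partial_w^s$ with $c_{rs}\in\mathcal D$. The substitution
$$\Phi:\quad w\mapsto w+u^{-1},\qquad\partial_w\mapsto\partial_w+v^{-1}$$
maps this algebra to $\mathcal D[w,\partial_w][[u,v]][u^{-1},v^{-1}]$. It is well defined because $\Phi(w^r\partial_w^s)$ is $u^{-r}v^{-s}$ times a power series. It is a homomorphism because it preserves the Leibniz rule.

We have $1-uD=u\Phi(w-Z)$ and $1-vT_M(u)=v\Phi(\mathcal L)$. Proposition 4 and Corollary 5 give
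$$\mathcal Z_M=u^{k-l}v^{m-n}\sum b_{rs}(w+u^{-1})^r(\partial_w+v^{-1})^s.\tag{9}$$

In the product $\Gamma(gf)=\Gamma(g)\Gamma(f)$, the coefficients of the first factor involve only $w$ and the $x_{ia}$. Those of the second involve only $\partial_w$ and the $\partial_{ia}$. So the sum defining $\mathcal Z_M$ is already normally ordered, and it can be computed with supercommuting symbols.

Now take the coefficient of $w^0\partial_w^0$ in (9). By Corollary 5, applied to the supercommutative matrix, we obtain
$$:\!\operatorname{Ber}\begin{pmatrix}1-v\Lambda&vX\\uY&1-uZ\end{pmatrix}\!:\ =u^{k-l}v^{m-n}\sum b_{rs}u^{-r}v^{-s}.$$
This is (1) with $z=u^{-1}$ and $\lambda=v^{-1}$.

The elements $(-1)^{\bar i\bar a}x_{ia}$ and $(-1)^{\bar i\bar a}\partial_{ia}$ satisfy the Weyl relations and define the same normal ordering. So (1), with $I$ and $J$ interchanged, gives
$$\sum b'_{sr}\lambda^sz^r=\ :\!\operatorname{Ber}\begin{pmatrix}z-Z^t&X'\\Y'&\lambda-\Lambda^t\end{pmatrix}\!:\ .\tag{10}$$

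Apply the supertranspose $N^{st}_{\alpha\beta}=(-1)^{\bar\alpha\bar\beta+\bar\beta}N_{\beta\alpha}$ to the matrix in (1). The result has diagonal blocks $\lambda-\Lambda^t$ and $z-Z^t$. Its off-diagonal entries are $s_aX'_{ai}$ and $Y'_{ia}s_a$. Conjugating by $\operatorname{diag}(1_I,(s_a)_{a\in J})$ and interchanging the blocks gives the matrix in (10). These three operations preserve the Berezinian over a supercommutative algebra. Hence $b_{rs}=b'_{sr}$.

Finally, $\operatorname{Ber}(w-Z)$ and $\operatorname{Ber}(w-\Lambda)$ are invertible scalar series. So both Bethe algebras are generated by the $b_{rs}$. ∎

## 5. Proof of Theorem 2

Take $q=1$ and put
$$Q=\Lambda^{-1},\qquad\nabla=\partial_w-E/w=w^{-1}(\theta-E),\qquad\mathcal T(\theta)=1+X(\theta-E)^{-1}Y.$$

**Step 1: an identity over $\mathcal U$.** We claim that
$$\operatorname{Ber}\nabla\cdot\operatorname{Ber}\bigl(1-Q\mathcal T(\theta)w\bigr)=\operatorname{Ber}(1-Qw)\cdot\operatorname{Ber}\mathcal G.\tag{11}$$

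The Gaudin matrix $\nabla$ is Manin by [HM, Lemma 4.2]. Consider
$$M=\begin{pmatrix}Qw&QX\\Y&-\nabla\end{pmatrix}.$$
With $\tilde\xi=\xi Q$, we have $\phi_j=\tilde\xi_jw+(\eta Y)_j$ and $\phi_b=(\tilde\xi X)_b-(\eta\nabla)_b$. The $\phi_j$ supercommute with one another, and so do the $\phi_b$. By (8), $[\phi_j,\phi_b]=\tilde\xi_j\eta_b-\tilde\xi_j\eta_b=0$. So $M$ is Manin.

Let $\mathcal R=\mathcal U[[vw]][w^{\pm1}]$. This is a differential subalgebra of $\mathcal U[w^{\pm1}][[v]]$ containing $v$. By [HM, Lemma 4.1], the substitution $\partial_w\mapsto\partial_w+u^{-1}$ is an injective homomorphism $\mathcal R((\partial_w^{-1}))\to\mathcal R[\partial_w]((u))$.

By Corollary 5, the identity of Proposition 4 for $M$ is $u^{k-l}$ times the image, under this homomorphism, of
$$\operatorname{Ber}\nabla\cdot\operatorname{Ber}\bigl(1-vQ(w+X\nabla^{-1}Y)\bigr)=\operatorname{Ber}(1-vQw)\cdot\operatorname{Ber}\bigl(\nabla-vY(1-vQw)^{-1}QX\bigr).$$
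These Berezinians exist in $\mathcal R((\partial_w^{-1}))$, because every pivot has leading coefficient in $1+vw\,\mathcal U[[vw]]$. By injectivity, the displayed identity holds.

Now apply the homomorphism of differential algebras $\mathcal R\to\mathcal U((w))$ given by $v\mapsto1$. Since $\nabla^{-1}=(\theta-E)^{-1}w$ and $-(1-Qw)^{-1}Q=(w-\Lambda)^{-1}$, we obtain (11).

**Step 2: invariance.** For $N=X,Y,E$, the defining relations give
$$[\widehat E_{ab},N_{\alpha\beta}]=s_b\delta_{b\alpha}N_{a\beta}-s_a(-1)^{(\bar a+\bar b)(\bar\alpha+\bar\beta)}\delta_{a\beta}N_{\alpha b}.\tag{12}$$
This property also holds for identity matrices. It passes to matrix products, because the two middle terms in the Leibniz rule cancel. For $\alpha,\beta\in I$ the right side is zero. Hence the coefficients of $\mathcal T$ lie in $\mathcal U^{\rm inv}$.

For $N=\nabla$, relation (12) says that $\Gamma_\nabla$ is $\mathfrak{gl}_{k|l}$-equivariant. Its supertraces are therefore invariant. By Corollary 5 and the injective substitution above, the coefficients of $\operatorname{Ber}\nabla$ are central in $U(\mathfrak{gl}_{k|l})$; this is also known from [MR]. Now (11) shows that the coefficients of $\operatorname{Ber}\mathcal G$ lie in $\mathcal U^{\rm inv}$.

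**Step 3: $p_\mu(\mathcal T)=\mathbf T$.** Put $H=X(\theta-E)^{-1}$, so that $H(\theta-E)=X$. By (12),
$$H_{ib}\widehat E_{bc}=\pm\widehat E_{bc}H_{ib}+s_bH_{ic}.$$
Since $E=\widehat E+YX$, it follows that
$$p_\mu(H_{ib}E_{bc})=\begin{cases}s_b\,p_\mu(H_{ic})+p_\mu(H_{ib})(YX)_{bc},&b<c,\\ \mu_c\,p_\mu(H_{ic}),&b=c,\\0,&b>c.\end{cases}$$
Let $K$ be the strictly upper triangular part of $YX$, and let $Z=\operatorname{diag}(z_a)$. Summing over $b$ gives $p_\mu(H)(\theta-Z-K)=X$. Hence
$$p_\mu(\mathcal T)=1+X(\theta-Z-K)^{-1}Y=\sum_{r\ge0}\ \sum_{a_1<\dots<a_r}\frac{X_{\bullet a_1}Y_{a_1\bullet}}{\theta-z_{a_1}}\cdots\frac{X_{\bullet a_r}Y_{a_r\bullet}}{\theta-z_{a_r}}=\mathbf T(\theta).$$
Here $X_{\bullet a}$ is a column of $X$ and $Y_{a\bullet}$ is a row of $Y$.

**Step 4: the scalar factor.** On central elements, $p_\mu$ is the eigenvalue on $1_\mu$. By Corollary 5, we may compute $\operatorname{Ber}\nabla$ with the order of $J$ reversed. The pivot with index $a$ is then
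$$\nabla_{aa}-\nabla_{a,>a}(\nabla_{>a,>a})^{-1}\nabla_{>a,a}.$$
The entries of the column $\nabla_{>a,a}$ annihilate $1_\mu$. Therefore
$$p_\mu(\operatorname{Ber}\nabla)=\overleftarrow{\prod_a}\bigl(w^{-1}(\theta-\mu_a)\bigr)^{s_a}=w^{l-k}\prod_a(\theta-z_a+\bar a)^{s_a}.$$
The last equality follows from $\theta w^{-d}=w^{-d}(\theta-d)$.

Applying $p_\mu$ to (11) now gives (2). The prefactors in (2) are invertible pseudodifferential operators with scalar coefficients. Multiplying by them, or passing between expansions in $\theta^{-1}$ and $\partial_w^{-1}$, preserves the linear span of the coefficients. So the two algebras coincide. ∎

## 6. Proof of Theorem 3

For two orders $\prec_1,\prec_2$ on $I\sqcup J$, say that $M$ has *type* $(\prec_1,\prec_2)$ if
$$R_{\prec_1}M_1M_2=M_1M_2R_{\prec_2}.\tag{13}$$
The quadratic relations of $\Omega_\prec$ span the image of $R_\prec-q$. Hence a matrix of type $(\prec,\prec')$ is admissible.

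If $M$ and $N$ have types $(\prec_1,\prec_2)$ and $(\prec_2,\prec_3)$, and the entries of $M$ supercommute with those of $N$, then $MN$ has type $(\prec_1,\prec_3)$.

### 6.1. The RTT relation

**Lemma 6.** *If $M$ has type $(\prec,\prec')$, then $T_M(y)$ and $T'_M(y^{-1})$ satisfy (4).*

*Proof.* Let $P$ be the super flip. Write $R$ for the $R$-matrix of either $I$ or $J$, and put $\pi=D_1P=PD_2$ on $W_J\otimes W_J$. The blocks of (13) show that $R$ intertwines each of $A_1A_2$, $B_1B_2$, $C_1C_2$ and $D_1D_2=\pi^2$. They also give
$$RA_1B_2=B_1A_2P,\qquad A_2PC_2=C_1A_2R,\qquad A_2D_1=D_1A_2,$$
$$C_1B_2=B_2C_1-\kappa D_1A_2P,\qquad D_1B_2=B_2\pi R^{-1},\qquad C_1D_2=R^{-1}\pi C_1.$$

Put $S(y)=yB(1-yD)^{-1}C$ and $h(y)=S_1(y)A_2$. The first row of relations gives
$$A_2PD_2^rC_2=D_1^rC_1A_2R,\qquad A_1S_2(t)=R^{-1}h(t)R.$$
Using the second row as well, we get
$$S_1(y)S_2(t)=yt\,B_1B_2G(y,t)C_1C_2-\kappa\,\frac{t\,h(y)-y\,h(t)}{y-t}\,R,$$
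where $G(y,t)=(1-y\pi R^{-1})^{-1}(1-tR^{-1}\pi)^{-1}$. Since $T_M=A+S$, adding the four terms gives
$$T_M(y)_1T_M(t)_2=A_1A_2+yt\,B_1B_2G(y,t)C_1C_2+\frac{R(t,y)h(t)-h(y)R(y,t)}{y-t}\,R.$$

We check that each summand $\Theta(y,t)$ satisfies $R(y,t)\Theta(y,t)=\Theta(t,y)R(y,t)$. This is clear for the first summand. For the third it holds because $R(y,t)R(t,y)=yt(\kappa^2+2)-y^2-t^2$ is a scalar.

For the second it suffices to show that $G(t,y)^{-1}R(y,t)=R(y,t)G(y,t)^{-1}$. We have
$$G(y,t)^{-1}=1+yt\,\pi^2R^{-2}-tR^{-1}\pi-y\pi R^{-1}.$$
The first two terms are symmetric in $y,t$ and commute with $R$. It remains to check that
$$(yR^{-1}\pi+t\pi R^{-1})R(y,t)=R(y,t)(tR^{-1}\pi+y\pi R^{-1}).$$
By $R=R^{-1}+\kappa$, both sides equal
$$t^2\pi-y^2R^{-1}\pi R^{-1}+yt\,(R^{-1}\pi R^{-1}+\kappa R^{-1}\pi+\kappa\pi R^{-1}-\pi).$$
This proves (4) for $T_M$.

Replacing $q$ by $q^{-1}$ and reversing the orders replaces each $R$ by $R^{-1}$. This preserves (13) and interchanges the roles of $I$ and $J$. So $T'_M$ satisfies (4) with $tR^{-1}-yR$ in place of $R(y,t)$. This operator is proportional to $R(y^{-1},t^{-1})$, which proves the second assertion. ∎

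### 6.2. An oscillator matrix

Let $g_{ia}$ be the matrix indexed by $I\sqcup J$ that equals the identity outside the block $\{i,a\}$, and in that block equals
$$\begin{pmatrix}\mathsf a&\mathsf b\\\mathsf c&\mathsf d\end{pmatrix}=\begin{pmatrix}q_i^{\nu_{ia}}&x_{ia}\\x^*_{ia}&q_a^{\nu_{ia}}\end{pmatrix}.$$
Suppose that $i$ immediately precedes $a$ in $\prec_1$, and that $\prec_2$ is obtained by interchanging them. We claim that $g_{ia}$ has type $(\prec_1,\prec_2)$.

Any other index $\gamma$ lies on the same side of $i$ and $a$ in both orders. So on a tensor product of $\psi_\gamma$ with the span of $\psi_i,\psi_a$, both $R$-matrices act as $P$, or both act as $P+\kappa$. Hence (13) holds on tensors involving another index.

On the remaining four basis tensors, comparing coefficients reduces (13) to
$$\mathsf{ab}=q_i\mathsf{ba},\qquad\mathsf{ca}=q_i\mathsf{ac},\qquad\mathsf{db}=q_a\mathsf{bd},\qquad\mathsf{cd}=q_a\mathsf{dc},\qquad\mathsf{ad}=\mathsf{da},$$
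$$s_i\mathsf{cb}-s_a\mathsf{bc}=\kappa\,\mathsf{ad},\qquad\qquad\mathsf b^2=\mathsf c^2=0\ \text{ if }s_i\ne s_a.$$
Only the relation containing $\kappa$ needs comment.

- If $s_i=s_a$, then $\mathsf a=\mathsf d$, $\mathsf{bc}=q_i^{-1}(\mathsf a^2-1)$ and $\mathsf{cb}=q_i\mathsf a^2-q_i^{-1}$.
- If $s_i\neq s_a$, then $\mathsf{ad}=1$, $\mathsf{bc}=s_i\kappa\,\nu_{ia}$ and $\mathsf{cb}=s_i\kappa(1-\nu_{ia})$.

The relation follows in both cases. The same formulas give
$$\mathsf d^{-1}\mathsf{bc}=q_a^{-1}(\mathsf a-\mathsf a^{-1}),\qquad\mathsf a^{-1}\mathsf{cb}=q_i\mathsf d-q_i^{-1}\mathsf d^{-1}.\tag{14}$$

Put $M^a=\overleftarrow{\prod}_i\,g_{ia}$ and $M^i=\overrightarrow{\prod}_a\,g_{ia}$. The matrices $g_{ia}$ and $g_{jb}$ commute when $i\ne j$ and $a\ne b$. So we may define
$$M=\Bigl(\overrightarrow{\prod_a}M^a\Bigr)\operatorname{diag}(\Lambda,Z)=\Bigl(\overleftarrow{\prod_i}M^i\Bigr)\operatorname{diag}(\Lambda,Z).\tag{15}$$
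Read from left to right, the factors $g_{ia}$ change $\prec$ into $\prec'$ by adjacent interchanges. A numerical diagonal matrix has type $(\prec',\prec')$. Hence $M$ has type $(\prec,\prec')$.

### 6.3. Identification of the two chains

Fix $a$, and write $\mathsf a_i,\mathsf b_i,\mathsf c_i,\mathsf d_i$ for the entries of $g_{ia}$. Multiplying the matrices gives
$$M^a_{ii}=\mathsf a_i,\qquad M^a_{ij}=\mathsf b_i\Bigl(\prod_{j<h<i}\mathsf d_h\Bigr)\mathsf c_j\ \ (i>j),\qquad M^a_{ij}=0\ \ (i<j),$$
$$M^a_{ia}=\mathsf b_i\prod_{h<i}\mathsf d_h,\qquad M^a_{aj}=\Bigl(\prod_{h>j}\mathsf d_h\Bigr)\mathsf c_j,\qquad M^a_{aa}=q_a^{\nu_a}.$$
Regard $M^a$ as a matrix indexed by $I\sqcup\{a\}$. Since $M^a_{ia}$ raises $\nu_a$ by one,
$$(1-uq_a^{\nu_a-1})\,T_{M^a}(u)_{ij}=(1-uq_a^{\nu_a-1})M^a_{ij}+uM^a_{ia}M^a_{aj}.$$
For $i>j$ we have $M^a_{ia}M^a_{aj}=q_a^{\nu_a-1}M^a_{ij}$, so the terms containing $u$ cancel. For $i<j$ only the last term is present. For $i=j$ we use the first formula in (14). In each case we find $T_{M^a}(u)_{ij}=L^a(u)_{ij}$.

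The computation for $M^i$ is the same. Here $M^i_{ii}=q_i^{\nu_i}$, the entry $M^i_{ai}$ lowers $\nu_i$ by one, and the diagonal case uses the second formula in (14). The result is $T'_{M^i}=L^i$.

Next let $\mathbf y$ be a column indexed by $I$. Put $\mathbf y'=(1-uD)^{-1}C\mathbf y$, where $A,B,C,D$ are the blocks of (15). Then
$$M\binom{\mathbf y}{u\mathbf y'}=\binom{T_M(u)\mathbf y}{\mathbf y'}.$$
Apply the factors of the first product in (15) one at a time. After the diagonal factor, only $M^a$ changes the $a$-th coordinate. So this coordinate equals $uz_a\mathbf y'_a$ before $M^a$ is applied, and $\mathbf y'_a$ afterwards. Eliminating it shows that $M^a$ multiplies the $I$-part of the column by $T_{M^a}(z_au)=L^a(z_au)$.

Hence $T_M$ is the matrix $T$ of (5). In the same way, the second product in (15) gives $T'_M=T'$.

### 6.4. Conclusion

Lemma 6 gives (4), and Proposition 4 gives the $q$-Manin property.

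The matrix $D=T'(0)$ is upper triangular, with commuting diagonal entries $z_aq_a^{\nu_a}$. For a triangular matrix only the diagonal entries contribute to (3). Therefore
$$\operatorname{Ber}_q(1-uD)=\prod_a(1-uz_aq_a^{\nu_a})^{s_a}.$$
Similarly, $A=T(0)$ is lower triangular, and
$$\operatorname{Ber}_q(1-vA)=\prod_i(1-v\lambda_iq_i^{\nu_i})^{s_i}.$$
Now (6) follows from Proposition 4.

The entry $T_{ij}$ preserves every $\nu_a$ and has $\mathfrak{gl}_{m|n}$-weight $\epsilon_i-\epsilon_j$. So the transfer matrices of $T$ commute with all $\nu_i$ and $\nu_a$. The same holds for $T'$. On a joint eigenspace, the prefactors in (6) are invertible scalar series. Thus the coefficients of the two quantum Berezinians have the same linear span there, and they generate the same algebra. ∎
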